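# A short proof of the square-root law for the density of states of the $H^{2|2}$ Schrödinger operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disertori, Rapenne, Rojas-Molina and Zeng proved that, at strong disorder, the integrated density of states of the random Schrödinger operator of the $H^{2|2}$ model satisfies $N(E)\ge c\sqrt E\,|\log E|^{-d}$. We give a self-contained proof in two short steps, and it removes the logarithm. The threshold printed in their theorem omits a fourth power. We cover the whole corrected range, and we show that the uncorrected statement is false for $d\ge8$. We also give elementary proofs of their upper bounds, and hence of the phase transition for $d\ge3$.

## 1. Introduction

### The model

Let $V$ be a finite set with symmetric weights $w_{ij}\ge0$ for $i\ne j$, and let $\eta\in[0,\infty)^V$. Let $\nu_V^{w,\eta}$ be the law of the symmetric matrix $H$ with off-diagonal entries $-w_{ij}$ whose diagonal has Lebesgue density

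$$
\frac{\mathbf 1_{H>0}}{(2\pi)^{|V|/2}\sqrt{\det H}}\,
\exp\Big(-\tfrac12\big\langle H\mathbf 1-\eta,\;H^{-1}(H\mathbf 1-\eta)\big\rangle\Big). \tag{1}
$$

This is the law introduced in [STZ, SZ, LW], where $H_{ii}$ is written $2\beta_i$. Put $G=H^{-1}$. For $U\subset V$, let $H_U$ be the principal submatrix on $U$, and put $G_U=(H_U)^{-1}$.

On the box $\Lambda=\Lambda_L=[-L,L]^d\cap\mathbb Z^d$, take $w_{ij}=W\mathbf 1_{i\sim j}$ with $W>0$. The *free* law has $\eta=0$. The *wired* law has $\eta_i=W\,\#\{j\notin\Lambda:j\sim i\}$; it is the law of the infinite-volume operator restricted to $\Lambda$.

Let $\mathcal N(H,\varepsilon)$ be the number of eigenvalues of $H$ that are at most $\varepsilon$. As in [DRRZ], the integrated density of states of $H/W$ is

$$
N(E)=\lim_{L\to\infty}|\Lambda_L|^{-1}\,\mathbb E^{\rm wired}_{\Lambda_L}\,\mathcal N(H,WE). \tag{2}
$$

### Previous results

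Define

$$
I_W=\sqrt{\frac W{2\pi}}\int_{\mathbb R}e^{-W(\cosh t-1)}\,dt,
\qquad
W_c'=\frac{\sqrt\pi}{2^{3/4}\,\Gamma(1/4)\,d}=\frac{0.2906\ldots}{d}.
$$

Let $W_c$ solve $(2d-1)I_We^{(2d-2)W}=1$, with $W_c=\infty$ for $d=1$. The main theorem of [DRRZ], their Theorem 1, states that

$$
N(E)\ge c\,|\log E|^{-d}\sqrt E\quad\text{for all small }E>0 \tag{3}
$$

whenever $W<\max\{W_c,W_c'\}$. The order $\sqrt E$ was conjectured in [SZ].

Their proof imports localization theorems from [DS] and [CZ] and the monotonicity theorem of [P]. It then uses Dirichlet bracketing on boxes of side about $|\log E|$, compares two boundary conditions on a good event, and analyses a conditional density. A second proof, sketched in [DRRZ, §6], uses bracketing, the infinite-volume Green function and effective resistances. I know of no simpler proof and no stronger bound on the lattice. The density of states of a one-dimensional continuum analogue is computed in [RS].

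Theorems 2 and 3 of [DRRZ] give Wegner estimates and the bound $N(E)\le2\sqrt{WE/\pi}$. They also give $N(E)\le CE$ for $d\ge3$ and $W\ge W_0(d)$, where $W_0(d)\ge4^8$. This last bound rests on the supersymmetric multiscale analysis of [DSZ].

### A correction to the threshold

For $W<W_c'$, the proof in [DRRZ] quotes from [CZ] the estimate

$$
\mathbb E^{\rm free}_\Lambda\,G(x,z)^{1/4}\le Ce^{-\kappa|x-z|}
\quad\text{for all }\Lambda\text{ and }x,z\in\Lambda, \tag{4}
$$

with $\kappa>0$. But [CZ] proves (4) under the condition $2d\,W^{1/4}\,\mathbb E\,G(x,x)^{1/4}<1$; see the proof of Theorem 2.1 there, and Corollary 2.3. Since $\mathbb E\,G(x,x)^{1/4}=2^{-1/4}\Gamma(1/4)/\sqrt\pi$, this condition reads $W^{1/4}<W_c'$. So the range in which [DRRZ] establishes (3) is

$$
W<\max\{W_c,\,(W_c')^4\}. \tag{5}
$$

### Results

Let $s_n$ be the number of $n$-step self-avoiding walks from the origin of $\mathbb Z^d$, and put $\chi=\sum_{n\ge0}s_nI_W^n$.

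**Theorem A (main theorem).** *Let $d\ge1$. If $\chi<\infty$, then*

$$
N(E)\ge\frac{\sqrt{WE}}{4\chi^4}\qquad\text{for }0<E\le 1/W.
$$

*We have $\chi<\infty$ whenever $(2d-1)I_W<1$. This includes the whole range (5), and so every $W$ when $d=1$. Moreover, at any $W$ for which (4) holds, $N(E)\ge c\sqrt E$ on $(0,1/W]$ for some $c>0$.*

Thus we obtain (3), without the logarithm, wherever the argument of [DRRZ] applies. The new idea is to use one column of $G$ as a test vector for the spectral projection at a single site. No box is tuned to the energy, so no volume factor is lost. The complete proof is in Sections 2 and 3, and it starts from formula (1).

The next two theorems are not needed for Theorem A.

**Theorem B.** *Suppose that $d\ge8$ and $W\ge0.27/d$, or that $d\ge3$ and $W\ge4^8$. Then, with an absolute constant $C$,*

$$
\mathbb E^{\rm wired}_\Lambda\,G(x,x)\le C/W\quad\text{for all }\Lambda\text{ and }x\in\Lambda,
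\qquad
N(E)\le CE\quad\text{for all }E>0.
$$

In particular, (3) is false for $d\ge8$ and $0.27/d\le W<W_c'$. So the printed threshold cannot be reached by any proof. For values $W<W_c'$ covered by neither theorem, I do not decide whether (3) holds.

**Theorem C.** *Let $H$ have the wired law on $\Lambda$, and let $D$ be a deterministic diagonal matrix. The expected number of eigenvalues of $H+D$ in $(s,s+\ell]$ is at most $|\Lambda|\sqrt{2\ell/\pi}$. Under the hypotheses of Theorem B, it is also at most $|\Lambda|\,\ell\,\big(C/W+\sqrt{C/W}\big)$.*

The matrix $D$ allows Dirichlet boundary conditions. Taking $\ell=2W\varepsilon$ gives Theorem 2 of [DRRZ]. Letting $L\to\infty$ and using Theorem B gives their Theorem 3. In particular $N(E)\le\sqrt{2WE/\pi}$ for all $W$, so the order $\sqrt E$ in Theorem A is exact.

## 2. Conditioning

For a single site with $\eta=a\ge0$, formula (1) is the reciprocal inverse Gaussian density

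$$
\rho_a(y)=(2\pi y)^{-1/2}e^{-(y-a)^2/(2y)},\qquad y>0.
$$

In general, split $V=U\sqcup T$ and let $B=(w_{ij})_{i\in U,\,j\in T}$. For $f\in\mathbb R^V$ put

$$
K=H_T-B^{\top}G_UB,\qquad \hat f=f_T+B^{\top}G_Uf_U .
$$

The Schur complement formulas say that $H>0$ if and only if $H_U>0$ and $K>0$. In that case $\det H=\det H_U\det K$ and

$$
\langle f,Gf\rangle=\langle f_U,G_Uf_U\rangle+\langle\hat f,K^{-1}\hat f\rangle. \tag{6}
$$

The following lemma is due to [SZ, Lemma 5] and [LW].

**Lemma 1.** *Let $H$ have law $\nu_V^{w,\eta}$. Then $H_U$ has law $\nu_U^{w,\,\eta_U+B\mathbf 1}$. Given $H_U$, the matrix $K$ has law $\nu_T^{\hat w,\hat\eta}$, where $\hat w_{ij}=w_{ij}+(B^\top G_UB)_{ij}$. Moreover $\hat w\ge w$ and $\hat\eta\ge\eta$ on $T$.*

*Proof.* For $f=H\mathbf 1-\eta$ we have $f_U=H_U\mathbf 1-(\eta_U+B\mathbf 1)$ and $\hat f=K\mathbf 1-\hat\eta$. By (6), the density (1) is the product of the two stated densities. For fixed $H_U$, the diagonal of $K$ is a translate of that of $H_T$, so the Jacobian is $1$. Finally, $G_U=\int_0^\infty e^{-tH_U}dt$ has nonnegative entries, because $H_U$ has nonpositive off-diagonal entries. ∎

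The case $T=\{x\}$ gives the following fact.

> **(★)** Given $H_{V\setminus x}$, the variable $y=1/G(x,x)$ has density $\rho_a$, where $a=\hat\eta\ge\eta_x$. If $\eta=0$, then $a=0$.

We also use the resolvent identity

$$
G(x,z)=G(x,x)\sum_{x'\ne x}w_{xx'}\,G_{V\setminus x}(x',z),\qquad z\ne x. \tag{7}
$$

## 3. Proof of Theorem A

By Lemma 1, the free matrix on $\Lambda_{L+1}$ restricts to the wired matrix on $\Lambda_L$. By interlacing, their eigenvalue counts differ by at most $|\Lambda_{L+1}\setminus\Lambda_L|=o(|\Lambda_L|)$. So we may use the free law in (2).

Let $H$ have the free law on $\Lambda$, fix $x\in\Lambda$, and put

$$
y=1/G(x,x),\qquad \phi=y\,G(x,\cdot).
$$

Then $\phi(x)=1$ and $H\phi=y\delta_x$. By (7), $\phi$ is a function of $H_{\Lambda\setminus x}$. Hence, by (★), **$y$ has density $\rho_0$ and is independent of $\phi$.**

### Step 1: use $\phi$ as a test vector

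Let $\varepsilon=WE\le1$, and let $\Pi$ be the spectral projection of $H$ onto $[0,\varepsilon]$. Then $\|(1-\Pi)\phi\|\le\|H\phi\|/\varepsilon=y/\varepsilon$. Therefore

$$
1=\langle\Pi\delta_x,\phi\rangle+\langle\delta_x,(1-\Pi)\phi\rangle
\le\sqrt{\Pi(x,x)}\;\|\phi\|+y/\varepsilon .
$$

This gives $\Pi(x,x)\ge(1-y/\varepsilon)_+^2\,\|\phi\|^{-2}$. The two factors are independent, and

$$
\mathbb E\,(1-y/\varepsilon)_+^2
\ge e^{-1/2}\sqrt{\frac{\varepsilon}{2\pi}}\int_0^1\frac{(1-t)^2}{\sqrt t}\,dt
=\frac{16}{15}\sqrt{\frac{\varepsilon}{2\pi e}}\ge\frac{\sqrt\varepsilon}4 .
$$

Thus

$$
\mathbb E\,\Pi(x,x)\ge\tfrac14\sqrt{\varepsilon}\;\mathbb E\,\|\phi\|^{-2}. \tag{8}
$$

### Step 2: bound $\|\phi\|$

We use fractional moments [AM] along self-avoiding walks, as in [DS, CZ]. Iterating (7) gives

$$
\phi(z)=\sum_{\gamma}Y_1\cdots Y_n,\qquad
Y_k=W\,G_{V_k}(\gamma_k,\gamma_k),\qquad
V_k=\Lambda\setminus\{\gamma_0,\dots,\gamma_{k-1}\}.
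$$

The sum is over self-avoiding walks $\gamma=(\gamma_0,\dots,\gamma_n)$ in $\Lambda$ from $x$ to $z$, of any length.

Fix $\gamma$ and $1\le k\le n$. The neighbour $\gamma_{k-1}$ of $\gamma_k$ is not in $V_k$. So by Lemma 1, $H_{V_k}$ has law $\nu_{V_k}^{w,\eta}$ for some $\eta$ with $\eta_{\gamma_k}\ge W$. By (★), given $H_{V_{k+1}}$, the variable $W/Y_k$ has density $\rho_a$ with $a\ge W$. Substituting $u=ae^t$, we get

$$
\mathbb E\big[\sqrt{Y_k}\,\big|\,H_{V_{k+1}}\big]
=\int_0^\infty\sqrt{\frac Wu}\,\rho_a(u)\,du
=\sqrt{\frac W{2\pi}}\int_{\mathbb R}e^{-a(\cosh t-1)}\,dt\le I_W .
$$

The later factors $Y_{k+1},\dots,Y_n$ are functions of $H_{V_{k+1}}$. Applying the bound for $k=1,\dots,n$ in turn gives $\mathbb E\sqrt{Y_1\cdots Y_n}\le I_W^n$.

Put $S=\sum_z\sqrt{\phi(z)}$. The square root is subadditive, so $\mathbb ES\le\chi$. Since $\|\phi\|^2\le S^4$, Jensen's inequality gives

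$$
\mathbb E\,\|\phi\|^{-2}\ge\chi^{-4}.
$$

Insert this in (8) and sum over $x$. As $\operatorname{tr}\Pi=\mathcal N(H,WE)$, we obtain $N(E)\ge\sqrt{WE}/(4\chi^4)$.

### The range of $W$

Since $s_n\le2d(2d-1)^{n-1}$ for $n\ge1$, the condition $(2d-1)I_W<1$ implies $\chi<\infty$. We check this condition on both parts of (5).

* The substitution $u=2\sqrt W\sinh(t/2)$ gives $I_W=\mathbb E\,(1+Z^2/(4W))^{-1/2}$, with $Z$ standard normal. So $I_W$ is increasing and less than $1$. Hence $(2d-1)I_W<1$ for all $W<W_c$, including when $d=1$.
* The inequality $\cosh t-1\ge t^4/24$ gives $I_W\le(3W/8)^{1/4}\,\Gamma(1/4)/\sqrt\pi$. Hence $2dI_W\le W^{1/4}/W_c'$, which is less than $1$ for $W<(W_c')^4$.

Finally, suppose that (4) holds. By independence, $\mathbb E\,G(x,z)^{1/4}=\mathbb E\,y^{-1/4}\;\mathbb E\,\phi(z)^{1/4}$. So $S'=\sum_z\phi(z)^{1/4}$ has mean bounded uniformly in $\Lambda$ and $x$. Now use $\|\phi\|^2\le(S')^8$ and Jensen's inequality in (8). This completes the proof of Theorem A. ∎

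## 4. Proof of Theorem B

Since $\mathcal N(H,WE)\le WE\operatorname{tr}G$, it suffices to prove the bound on $\mathbb E\,G(x,x)$. We prove analogues of Rayleigh's and Thomson's principles for $\mathbb EG$.

Let $y$ have density $\rho_a$ with $a>0$. The normalization of $\rho_{\sqrt{a^2+2t}}$ gives the first identity below, and differentiating at $t=0$ gives the others:

$$
\mathbb E\,e^{-t/y}=e^{a-\sqrt{a^2+2t}},\qquad
\mathbb E\,y^{-1}=a^{-1},\qquad
\mathbb E\,y^{-2}=a^{-2}+a^{-3}. \tag{9}
$$

### Monotonicity

The next lemma is a second-moment form of Poudevigne's monotonicity theorem [P]. We use his reduction to two sites, but need no coupling.

**Lemma 2.** *Suppose that all $\eta_i>0$. Then $M=\mathbb EG$ is finite and, as a quadratic form, nonincreasing in each $w_{ij}$.*

*Proof.* By (★) and (9), $M_{xx}=\mathbb E\,a^{-1}\le1/\eta_x$. By (7), $(G\eta)_x=a/y$, which has mean $1$. Thus $M\eta=\mathbf 1$.

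Apply Lemma 1 and (6) with $T=\{i,j\}$. The weight $w_{ij}$ does not enter $\hat f$, $\hat\eta$ or the law of $H_U$, and it enters $\hat w_{ij}$ additively. So it suffices to treat $V=\{1,2\}$ with a single weight $w$.

For two values of $w$, the difference of the matrices $M$ is a symmetric $2\times2$ matrix that annihilates $\eta$. It is therefore a multiple of $vv^\top$, where $v=(\eta_2,-\eta_1)^\top$. So we need only show that $M_{11}$ is nonincreasing in $w$.

For $x=1$ we have $a=\eta_1+w\eta_2/H_{22}$, and $H_{22}$ has density $\rho_b$ with $b=w+\eta_2$. By (9),

$$
M_{11}=\int_0^\infty\mathbb E\,e^{-ta}\,dt
=\int_0^\infty\exp\Big(-t\eta_1+b-\sqrt{b^2+2tw\eta_2}\Big)\,dt .
$$

The $w$-derivative of the exponent is $1-(b+t\eta_2)/\sqrt{b^2+2tw\eta_2}$. This is at most $0$, because $b\ge w$. ∎

### A bound by path intersections

An *oriented path* is an infinite path in $\mathbb Z^d$, from any starting point, with steps in $\{e_1,\dots,e_d\}$. For a finite measure $m$ on oriented paths, let $m[z_0,\dots,z_n]$ be the mass of the paths that begin with $z_0,\dots,z_n$.

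Fix $q\in[1/d,1]$. Call $m$ *$q$-spread* if $m[z_0,\dots,z_{n+1}]\le q\,m[z_0,\dots,z_n]$ for all $n\ge0$ and all $z_0,\dots,z_{n+1}$. Every $m$ is $1$-spread. Put

$$
b=W/q,\qquad\lambda=1+1/b,\qquad
\mathcal E(m)=\iint\big(\lambda^{|\gamma\cap\gamma'|}-1\big)\,m(d\gamma)\,m(d\gamma'),
$$

where $|\gamma\cap\gamma'|$ is the number of common vertices.

**Lemma 3.** *Let $V\subset\mathbb Z^d$ be finite. Assume that $w_{zz'}\ge W$ for all neighbours $z,z'\in V$, and that $\eta_z\ge W\,\#\{i:z+e_i\notin V\}$ for all $z\in V$. Let $m$ be $q$-spread, and put $f(z)=m[z]$ for $z\in V$. Then $\mathbb E\langle f,Gf\rangle\le\mathcal E(m)$.*

*Proof.* The density (1) is continuous in $\eta$, so by Fatou's lemma we may assume that all $\eta_z>0$. We induct on $|V|$, the empty case being trivial.

Choose $x\in V$ with the smallest coordinate sum. Put $p_i=m[x,x+e_i]/m[x]$, or $p_i=1/d$ if $m[x]=0$. Then $\sum_ip_i=1$ and $bp_i\le W$. By Lemma 2, we may lower the weights at $x$ so that $w_{x,x+e_i}=bp_i$ whenever $x+e_i\in V$, and all other $w_{xz}$ vanish.

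Apply Lemma 1 with $U=\{x\}$ and $T=V\setminus x$. The entry $H_{xx}$ has density $\rho_a$ with

$$
a=\eta_x+\sum_zw_{xz}\ge\sum_ibp_i=b .
$$

By (9), the variable $A=b/H_{xx}$ satisfies $\mathbb EA\le1$ and $\mathbb EA^2\le\lambda$.

Define a measure $\hat m$ as follows. For each path that starts at $x$, delete its first vertex and multiply its mass by $A$. Leave the other paths unchanged. Then $\hat m$ is $q$-spread, and $\hat m[z]=f(z)+A\,m[x,z]=\hat f(z)$ for $z\in T$.

No $z\in T$ has $z+e_i=x$, so $(T,\hat w,\hat\eta)$ satisfies the hypotheses of the lemma. We use (6), and apply the induction hypothesis conditionally on $H_{xx}$:

$$
\mathbb E\langle f,Gf\rangle\le m[x]^2/b+\mathbb E\,\mathcal E(\hat m).
$$

Consider a pair of paths that both start at $x$ and share $k$ vertices. Its contribution to the right side is

$$
1/b+\mathbb EA^2\,(\lambda^{k-1}-1)\le\lambda^k-1 .
$$

Any other pair gains no intersections, and its mass is multiplied by $1$ or by $A$, which has mean at most $1$. So the right side is at most $\mathcal E(m)$. ∎

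The wired law satisfies the hypotheses of Lemma 3. So if $\gamma,\gamma'$ are independent paths from $x$ with the same $q$-spread law, then $\mathbb E\,G(x,x)\le\mathbb E\,\lambda^{|\gamma\cap\gamma'|}-1$.

We estimate this by Khas'minskii's expansion. Let $\Omega_0,\Omega_1,\dots$ be events adapted to a filtration $(\mathcal F_n)$, with $\Omega_0$ certain. Suppose that there are $t,r>0$ with $tr<1$ such that

$$
\lambda^{|\gamma\cap\gamma'|}\le\prod_{n\ge0}(1+t\mathbf 1_{\Omega_n}),
\qquad
\sum_{n>k}\mathbb P(\Omega_n\mid\mathcal F_k)\le r\ \text{ on }\Omega_k\text{, for every }k.
$$

Expand the product and condition successively. The terms of degree $j\ge1$ have total mean at most $t^j(1+r)r^{j-1}$. Hence

$$
\mathbb E^{\rm wired}_\Lambda\,G(x,x)\le\frac{t(1+r)}{1-tr}. \tag{10}
$$

It remains to choose the paths. We describe them starting from the origin, and then translate them to $x$.

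### The case $d\ge8$, $W\ge0.27/d$

Take independent uniform steps, so that $q=1/d$. Put $\Omega_n=\{\gamma_n=\gamma_n'\}$ and $t=1/(dW)$, with the natural filtration. By the Markov property we may take $r=\sum_{n\ge1}\mu_n$, where $\mu_n=\max_z\mathbb P(\gamma_n=z)$.

We bound this sum as in [CD]. The sequence $\mu_n$ is nonincreasing, and $\mu_n=n!/d^n$ for $n\le d$. By Stirling's bounds,

$$
\mu_{kd}=\frac{(kd)!}{(k!)^d\,d^{kd}}\le\sqrt d\,(2\pi k)^{-(d-1)/2}.
$$

Therefore

$$
r\le\frac1d+\frac2{d^2}+\frac{6(d-3)}{d^3}+\frac{d^{3/2}\,\zeta\big(\frac{d-1}2\big)}{(2\pi)^{(d-1)/2}} .
$$

Each term decreases for $d\ge8$. At $d=8$ the four terms are at most $0.125$, $0.032$, $0.059$ and $0.042$. So $r<0.26$ and $tr<26/27$, and (10) gives $\mathbb E\,G(x,x)\le35/(dW)$.

### The case $d\ge3$, $W\ge4^8$

Take $q=1$. We use an unpredictable path in $\mathbb Z^3\subset\mathbb Z^d$, in the sense of [BPP]. The construction is a variant of that in [HM]. Such paths were used to prove long-range order in other spin systems in [GS].

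To each dyadic interval $J=[j2^k,(j+1)2^k)$, with integers $j,k\ge0$, attach an independent uniform variable $X_J\in[0,1]^2$. Put

$$
\xi_n=\frac17\int_0^n\sum_{J\ni s}|J|^{-1/4}X_J\,ds .
$$

Since $\sum_{k\ge0}2^{-k/4}<7$, the increments $\xi_{n+1}-\xi_n$ lie in $[0,1]^2$. Join $(\lfloor\xi_n\rfloor,n)$ to $(\lfloor\xi_{n+1}\rfloor,n+1)$ by at most two horizontal steps followed by one vertical step. The resulting oriented path has at most three vertices at height $n$, each within horizontal sup-distance $1$ of $\xi_n$.

For two independent copies we may therefore take

$$
\Omega_n=\{\|\xi_n-\xi_n'\|_\infty\le2\},\qquad
\mathcal F_n=\sigma(\xi_j,\xi_j':j\le n),\qquad
t=(1+1/W)^3-1\le3.1/W .
$$

For $n>k$, the interval $[k,n)$ contains a dyadic interval $J$ with $|J|\ge(n-k)/4$. The variable $X_J$ does not affect $\xi_0,\dots,\xi_k$, and it enters $\xi_n$ with coefficient $|J|^{3/4}/7$. Conditioning on all the other variables gives

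$$
\mathbb P(\Omega_n\mid\mathcal F_k)\le\big(28\,|J|^{-3/4}\big)^2\le6272\,(n-k)^{-3/2}.
$$

So we may take $r=17000>6272\,\zeta(3/2)$. Then $tr\le52700/65536<0.81$, and (10) gives $\mathbb E\,G(x,x)\le C/W$. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

This is the usual rank-one argument, as in [DRRZ, §5], without the smoothing. The number of eigenvalues in question is

$$
\mathcal N(H+D,\,s+\ell)-\mathcal N(H+D+\ell,\,s+\ell).
$$

Write it as a telescoping sum by adding $\ell$ to one diagonal entry at a time.

Fix $x$ and condition on $H_{\Lambda\setminus x}$. Then $H_{xx}$ equals $y=1/G(x,x)$ plus a constant. The term at $x$ has the form $F(y)-F(y+\ell)$, where $F$ is integer-valued and nonincreasing. By interlacing, $\sup F-\inf F\le1$. So this term is either zero or the indicator that $y$ lies in an interval of length $\ell$.

By (★), $y$ has conditional density $\rho_a(y)\le(2\pi y)^{-1/2}$. Any interval of length $\ell$ thus has probability at most $\sqrt{2\ell/\pi}$. This proves the first bound.

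For the second bound, note that $\rho_a(y)\le a^{-1/2}$ for $y\ge a/2$. For $y<a/2$, the inequality $e^{-u}\le(2u)^{-1/2}$ gives

$$
\rho_a(y)\le(2\pi y)^{-1/2}e^{-a^2/(8y)}\le a^{-1}.
$$

So the term at $x$ has mean at most $\ell\,\mathbb E(a^{-1}+a^{-1/2})$. By (9) and Theorem B, $\mathbb E\,a^{-1}=\mathbb E\,G(x,x)\le C/W$. Jensen's inequality then gives $\mathbb E\,a^{-1/2}\le\sqrt{C/W}$. ∎

## References

Statements and numbering for [CZ] and [DRRZ] follow the arXiv versions.

* **[AM]** M. Aizenman, S. Molchanov, *Localization at large disorder and at extreme energies: an elementary derivation*, Comm. Math. Phys. 157 (1993).
* **[BPP]** I. Benjamini, R. Pemantle, Y. Peres, *Unpredictable paths and percolation*, Ann. Probab. 26 (1998).
* **[CD]** J. T. Cox, R. Durrett, *Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas*, Math. Proc. Cambridge Philos. Soc. 93 (1983).
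* **[CZ]** A. Collevecchio, X. Zeng, *A note on recurrence of the vertex reinforced jump process and fractional moments localization*, Electron. J. Probab. 26 (2021); arXiv:1804.02739.
* **[DRRZ]** M. Disertori, V. Rapenne, C. Rojas-Molina, X. Zeng, *Phase transition in the integrated density of states of the Anderson model arising from a supersymmetric sigma model*, J. Spectr. Theory 15 (2025), 487–531; arXiv:2211.10268.
* **[DS]** M. Disertori, T. Spencer, *Anderson localization for a supersymmetric sigma model*, Comm. Math. Phys. 300 (2010).
* **[DSZ]** M. Disertori, T. Spencer, M. R. Zirnbauer, *Quasi-diffusion in a 3D supersymmetric hyperbolic sigma model*, Comm. Math. Phys. 300 (2010).
* **[GS]** C. Garban, T. Spencer, *Continuous symmetry breaking along the Nishimori line*, J. Math. Phys. 63 (2022).
* **[HM]** O. Häggström, E. Mossel, *Nearest-neighbor walks with low predictability profile and percolation in $2+\varepsilon$ dimensions*, Ann. Probab. 26 (1998).
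* **[LW]** G. Letac, J. Wesołowski, *Multivariate reciprocal inverse Gaussian distributions from the Sabot–Tarrès–Zeng integral*, J. Multivariate Anal. 175 (2020).
* **[P]** R. Poudevigne, *Monotonicity and phase transition for the VRJP and the ERRW*, arXiv:1911.02181.
* **[RS]** V. Rapenne, C. Sabot, *A continuous random operator associated with the vertex reinforced jump process on the circle and the real line*, arXiv:2308.01120.
* **[STZ]** C. Sabot, P. Tarrès, X. Zeng, *The vertex reinforced jump process and a random Schrödinger operator on finite graphs*, Ann. Probab. 45 (2017).
* **[SZ]** C. Sabot, X. Zeng, *A random Schrödinger operator associated with the vertex reinforced jump process on infinite graphs*, J. Amer. Math. Soc. 32 (2019).
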